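\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tod}{\stackrel{D}{\longrightarrow}}

\title{A short proof of asymptotic normality for nonparametric estimators of genewise variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The variance of a microarray measurement can be estimated as a function of intensity even when every gene has its own unknown mean. Fan, Feng and Niu (2010) did this by smoothing certain combinations of squared residuals, and showed that their estimators are jointly asymptotically normal. We give a short proof of this theorem under weaker conditions. Each of their combinations is the usual unbiased estimator of a squared mean, applied to differences between replications, so its variance can be read off directly. Once the smoother is centered at its population version, a single central limit theorem for i.i.d.\ vectors finishes the proof. No covariance matrix of squared residuals is computed, and no result on local linear regression is assumed. The argument also covers correlated replications, where it supplies a term missing from the published asymptotic variance.
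\end{abstract}

\section{Introduction}\label{sec1}

A microarray experiment measures many genes but replicates each only a few times. The sample variance of a single gene is therefore unreliable, and information has to be pooled across genes. One way is to treat the variance as a smooth function of the unobserved gene mean [Carroll and Wang (2008)]. For two-color arrays, Fan, Feng and Niu (2010), abbreviated FFN below, treat it as a function of the observed intensity. Their model is
\begin{equation}\label{model}
Y_{gi}=\alpha_g+\sigma(X_{gi})\varepsilon_{gi},\qquad g=1,\dots,N,\quad i=1,\dots,I,
\end{equation}
where $Y_{gi}$ is a log-ratio, $X_{gi}$ is a log-intensity and $\sigma(\cdot)\ge0$. The $X_{gi}$ are i.i.d.\ with density $f$. The vectors $(\varepsilon_{g1},\dots,\varepsilon_{gI})$ are independent of each other and of the intensities, and are normal with zero means, unit variances and common correlation $\rho$. The number $I\ge3$ is fixed while $N\to\infty$. As in Neyman and Scott (1948), the gene effects $\alpha_g$ are unrestricted.

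FFN remove the gene effects by forming the synthetic responses
\begin{equation}\label{Z}
Z_{gi}=\frac{I(I-1)(Y_{gi}-\bar Y_g)^2-\sum_{j=1}^I(Y_{gj}-\bar Y_g)^2}{(I-1)(I-2)},
\qquad \bar Y_g=\frac1I\sum_{j=1}^IY_{gj},
\end{equation}
and they smooth $Z_{gi}$ against $X_{gi}$ for each $i$. Their main result, Theorem~1, gives the joint normal limit of the $I$ smoothers when $\rho=0$. Its proof conditions on all the intensities. It computes the covariance matrix of the squared residuals, transforms it into that of the $Z_{gi}$, and calls on the local linear theory of Fan and Gijbels (1996) for the bias, the variances and the covariances. We know of no other published proof.

Our proof starts from the identity
\begin{equation}\label{id}
Z_{gi}=\frac1{(I-1)(I-2)}\sum_{j\ne k}(Y_{gi}-Y_{gj})(Y_{gi}-Y_{gk}),
\end{equation}
and conditions on replication $i$ alone. When $\rho=0$, the $I-1$ differences $Y_{gi}-Y_{gj}$, $j\ne i$, are then i.i.d., and $Z_{gi}$ is the unbiased estimator of the square of their mean. This gives the constant in the theorem at once. We then compare the fitted local line with the population local line. The bias becomes a deterministic Taylor expansion, and the error is governed by a sum of centered i.i.d.\ vectors.

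The ingredients are classical. Products of differences as in (\ref{id}) go back to the work of Grubbs (1948) on the precision of measuring instruments. Formula (\ref{Z}) is the common-mean case of the unbiased variance estimators of Hartley, Rao and Kiefer (1969) and Rao (1970). The variance calculation is the simplest instance of the decomposition of Hoeffding (1948). Centering least squares at its population projection is standard [White (1980)], and Saidi and Kuchibhotla (2026) is a recent use of it for local fits. It is also known that dependence within clusters of bounded size has no first-order effect on a kernel smoother [Lin and Carroll (2000), Bhattacharya (2005), Shimizu (2024)]. What we add is the way these are combined for model (\ref{model}), and a correction to the variance in Theorem~3 of FFN, which concerns $\rho\ne0$.

Section~\ref{sec2} defines the estimators and states the results. Section~\ref{sec3} compares them with earlier work, and Section~\ref{sec4} is a summary. The conditions and the complete proofs are in the Appendix.

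\section{The estimators and their limits}\label{sec2}

Fix a point $x$, a kernel $K$ and bandwidths $h=h_N$. Write
\[
m=I-1,\qquad \sigma_1=\E\sigma(X_{gi}),\qquad \sigma_2=\E\sigma^2(X_{gi}),
\]
and $c_K=\int u^2K(u)\,du$, $d_K=\int K^2(u)\,du$.

\subsection{Replications without correlation}\label{sec21}

Let $U_{gi}=(X_{gi}-x)/h$ and $p(u)=(1,u)^T$. The local linear estimator from replication $i$ is the weighted least squares intercept
\begin{equation}\label{est}
\hat\eta_i^2(x)=(1,0)\Bigl\{\sum_{g=1}^N K(U_{gi})p(U_{gi})p(U_{gi})^T\Bigr\}^{-1}\sum_{g=1}^N K(U_{gi})p(U_{gi})Z_{gi}.
\end{equation}
It may be defined arbitrarily when the matrix is singular, an event whose probability will be seen to tend to zero. Let $\hat{\boldsymbol\eta}=(\hat\eta_1^2(x),\dots,\hat\eta_I^2(x))^T$, let $\mathbf 1$ be the vector of $I$ ones, and let $\mathbf I$ be the identity matrix.

\begin{theorem}\label{T1}
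Let $\rho=0$ and assume Conditions 1--4 of the Appendix. There are nonrandom numbers
$a_h=\sigma^2(x)+\tfrac12h^2c_K(\sigma^2)''(x)+o(h^2)$ such that
\[
\boldsymbol\Sigma^{-1/2}(\hat{\boldsymbol\eta}-a_h\mathbf 1)\tod N(\mathbf 0,\mathbf I),
\qquad \boldsymbol\Sigma=V_1\mathbf I+V_2(\mathbf 1\mathbf 1^T-\mathbf I),
\]
where
\begin{align*}
V_1&=\frac{d_K}{Nhf(x)}\Bigl\{2\sigma^4(x)+\frac{4\sigma_2\sigma^2(x)}{m}+\frac{2\sigma_2^2}{m(m-1)}\Bigr\},\\
V_2&=\frac1N\Bigl\{\frac{4\sigma^4(x)}{m^2}-\frac{8\sigma_2\sigma^2(x)}{m^2}+\frac{2(m-2)\sigma_2^2}{m^2(m-1)}\Bigr\}.
\end{align*}
\end{theorem}

This contains Theorem~1 of FFN. They write the middle coefficient of $V_1$ as $\{4+4(I-1)(I-3)\}/\{(I-1)(I-2)^2\}$, which equals $4/m$. Their remainder $o_P(h^2)$ is here nonrandom and common to all coordinates, and a fourth moment of $\sigma(X_{gi})$ replaces their eighth moment. As in their statement, every bandwidth sequence with $h\to0$ and $Nh\to\infty$ is allowed.

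\subsection{Correlated replications}\label{sec22}

For general $\rho$, FFN use the aggregated estimator $\hat\eta_A^2(x)$, defined by (\ref{est}) with both sums extended over $i$ as well as $g$. Its target is
\begin{equation}\label{eta}
\eta^2(t)=\sigma^2(t)-2\rho\sigma_1\sigma(t)+\rho\sigma_1^2
\end{equation}
at $t=x$. We keep their symbol $\eta^2$, although this function can be negative when $\rho<0$. Put $\lambda=\sigma_2-\rho\sigma_1^2$, $\tau^2=\sigma_2-\sigma_1^2$ and
\begin{align}
\Delta(t)&=\rho^2\Bigl\{\frac{4\tau^2(\sigma(t)-\sigma_1)^2}{m}+\frac{2\tau^4}{m(m-1)}\Bigr\},\label{Delta}\\
v(t)&=2\{\eta^2(t)\}^2+\frac{4\lambda\eta^2(t)}{m}+\frac{2\lambda^2}{m(m-1)}+2\Delta(t).\label{v}
\end{align}
When $\rho=0$, we have $\eta^2=\sigma^2$, and $v(x)$ is the expression in braces in $V_1$.

\begin{theorem}\label{T2}
Let $-1/m\le\rho<1$. Assume Conditions 1--4, and that $\eta^2$ is twice differentiable at $x$, which is automatic if $\sigma(x)>0$. Then $v(x)>0$, and there are nonrandom numbers $a_h=\eta^2(x)+\tfrac12h^2c_K(\eta^2)''(x)+o(h^2)$ such that
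\[
\Bigl\{\frac{d_Kv(x)}{INhf(x)}\Bigr\}^{-1/2}\{\hat\eta_A^2(x)-a_h\}\tod N(0,1).
\]
\end{theorem}

This is Theorem~3 of FFN with a corrected variance, as explained in Section~\ref{sec32}.

\section{Comparisons}\label{sec3}

Nothing in this section is used in the proofs of Theorems \ref{T1} and \ref{T2}.

\subsection{Earlier arguments}\label{sec31}

Three parts of the original proof disappear. The two $I\times I$ covariance matrices behind Lemma~1 of FFN are replaced by the expansion (\ref{hoeff}). The imported bias and variance theory for local linear smoothers is replaced by (\ref{theta}) and (\ref{exact}). The further smoothing argument for the covariances between estimators is replaced by one application of H\"older's inequality, (\ref{cross}).

The last change also avoids a difficulty. The original proof asserts that, for $i\ne j$, the covariance of $\hat\eta_i^2(x)$ and $\hat\eta_j^2(x)$ given all intensities is $V_2+o_P(1/N)$. The expected number of genes with $K(U_{gi})K(U_{gj})\ne0$ is $O(Nh^2)$. If $Nh^2\to0$, that covariance is therefore exactly zero with probability tending to one, and the assertion fails unless $V_2=0$. The theorem is unaffected, because $V_2/V_1\to0$.

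General results for clustered data do not give Theorem~\ref{T1} directly. For example, Shimizu (2024) treats the pooled estimator and assumes a twice continuously differentiable density and $Nh^5=O(1)$. That paper also assumes that the variance of a response, given all covariates in its cluster, depends only on its own covariate. The $Z_{gi}$ do not in general have this property.

\subsection{The variance of the aggregated estimator}\label{sec32}

Theorem~3 of FFN standardizes by $V^*=d_Kw(x)/\{INhf(x)\}+O(1/N)$, where
\[
w(x)=2\sigma^4(x)-8\rho\sigma_1\sigma^3(x)+C_2\sigma^2(x)+C_3\sigma(x)+C_4
\]
and, in our notation,
\begin{align*}
C_2&=\frac4m\bigl[(1+\rho^2)\sigma_2+\{(m-1)\rho+(2m-1)\rho^2\}\sigma_1^2\bigr],\\
C_3&=-\frac8m\bigl[(\rho+\rho^2)\sigma_1\sigma_2+(m-2)\rho^2\sigma_1^3\bigr],\\
C_4&=\frac2{m(m-1)}\bigl[(1+\rho^2)\sigma_2^2+2(m-2)(\rho+\rho^2)\sigma_1^2\sigma_2+(m-2)(m-3)\rho^2\sigma_1^4\bigr].
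\end{align*}
Collecting powers of $\sigma(x)$ in (\ref{eta})--(\ref{v}) shows that $w(x)=v(x)-\Delta(x)$.

The missing term is lost by conditioning on all the intensities. With $s_j=\sigma(X_{gj})$, identity (\ref{id}) gives
\[
\E[Z_{gi}\mid X_{g1},\dots,X_{gI}]=(1-\rho)s_i^2+\frac{\rho}{m(m-1)}\sum_{j\ne k}(s_i-s_j)(s_i-s_k).
\]
Given only $X_{gi}=x$, this conditional mean is still random. By Lemma~\ref{L1}(b) in the Appendix, its variance is exactly $\Delta(x)$.

Suppose that $\rho\ne0$ and that $\sigma(X_{gi})$ is not almost surely constant, so that $\Delta(x)>0$. If $Nh^5=O(1)$, any remainder $o_P(h^2)$ is negligible. Theorem~\ref{T2} then shows that the statistic in Theorem~3 of FFN has a normal limit with variance $v(x)/\{v(x)-\Delta(x)\}>1$. That theorem therefore does not hold as printed, and it becomes correct when $\Delta(x)$ is added to $w(x)$.

The numerical effect can be small. In the simulation design of FFN, with $I=3$, $\sigma_1=0.4217$ and $\sigma_2=0.1857$, the ratio is about $1.008$ at $\rho=0.8$ and $\sigma^2(x)=0.15$. At a point where $\sigma(x)=\sigma_1$, however, it tends to $3/2$ as $\rho\to1$.

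\section{Summary}\label{sec4}

The synthetic response of FFN is an average of products of differences. These differences become i.i.d.\ after conditioning on one replication and, under positive correlation, on a common normal factor. The asymptotic variances thus come from the variance of the unbiased estimator of a squared mean. The $I$ estimators are asymptotically independent because two intensities of one gene rarely fall in the same smoothing window.

\appendix
\section*{Appendix}

We work in model (\ref{model}) and assume the following.
\begin{enumerate}
\item The function $\sigma^2$ is twice differentiable at $x$.
\item $K$ is a symmetric probability density, bounded and vanishing outside some interval $[-L,L]$.
\item As $N\to\infty$, $h\to0$ and $Nh\to\infty$.
\item $f$ is continuous at $x$, $f(x)>0$, and $0<\E\sigma^4(X_{gi})<\infty$.
\end{enumerate}
The two positivity requirements are implicit in FFN, since $\boldsymbol\Sigma^{-1/2}$ is undefined without them. Everything else follows from their stated conditions.

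We use Lyapunov's central limit theorem in the following form, a special case of Proposition~2.27 of van der Vaart (1998). For each $N$, let $\zeta_{N1},\dots,\zeta_{NN}$ be independent centered random vectors of a fixed dimension. If $\sum_g\var(\zeta_{Ng})\to\Lambda$ and $\sum_g\E\|\zeta_{Ng}\|^4\to0$, then $\sum_g\zeta_{Ng}\tod N(\mathbf 0,\Lambda)$.

The index $g$ is dropped when only one gene is involved. For $m$ numbers $D_j$, let
\[
H(D)=\frac1{m(m-1)}\sum_{j\ne k}D_jD_k .
\]

\begin{lemma}\label{L1}
\textup{(a)} $Z_i=H(D)$ for $D_j=Y_i-Y_j$, $j\ne i$. That is, \textup{(\ref{id})} holds.

\textup{(b)} If the $D_j$ are any $m$ i.i.d.\ variables with mean $\mu$ and variance $\omega$, then
\[
\E H(D)=\mu^2,\qquad \var H(D)=\frac{4\mu^2\omega}{m}+\frac{2\omega^2}{m(m-1)}.
\]
\end{lemma}

\begin{proof}
(a) Put $y_j=Y_j-\bar Y$. Then $\sum_jD_j=Iy_i$ and $\sum_jD_j^2=Iy_i^2+\sum_{j=1}^Iy_j^2$. Hence $\sum_{j\ne k}D_jD_k=(\sum_jD_j)^2-\sum_jD_j^2$ is the numerator of (\ref{Z}).

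(b) With $d_j=D_j-\mu$,
\begin{equation}\label{hoeff}
H(D)=\mu^2+\frac{2\mu}m\sum_jd_j+\binom m2^{-1}\sum_{j<k}d_jd_k .
\end{equation}
The variables $d_j$ and $d_jd_k$ are centered and mutually uncorrelated, with variances $\omega$ and $\omega^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: moments.} Put $e_j=\sigma(X_j)\varepsilon_j$, so that $D_j=e_i-e_j$. The gene effect cancels, so the pairs $(X_{gi},Z_{gi})$ all have the same law and the arrays $(X_{gi},Z_{gi})_{i\le I}$ are i.i.d.\ in $g$. Given $X_i=t$ and $\varepsilon_i$, the $D_j$ are i.i.d.\ with $\mu=\sigma(t)\varepsilon_i$ and $\omega=\sigma_2$. Apply Lemma~\ref{L1} and average over $\varepsilon_i$. Since $\E\mu^2=\sigma^2(t)$ and $\var(\mu^2)=2\sigma^4(t)$, the law of total variance gives
\begin{equation}\label{mom}
\E[Z_i\mid X_i=t]=\eta^2(t),\qquad \var[Z_i\mid X_i=t]=v(t),
\end{equation}
with $\eta^2$ and $v$ given by (\ref{eta}) and (\ref{v}) at $\rho=0$. Both functions are continuous at $x$. By convexity, $Z_i^4$ is at most the average of $64(e_i^4+e_j^4)(e_i^4+e_k^4)$ over distinct $j,k\ne i$. By independence and Condition~4, $\E[Z_i^4\mid X_i=t]$ is therefore bounded for $t$ near $x$.

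\emph{Step 2: centering.} The variable $U_{gi}$ has density $hf(x+hu)$, and $f(x+hu)\to f(x)$ uniformly for $|u|\le L$. The matrix $\hat G_i=(Nh)^{-1}\sum_gK(U_{gi})p(U_{gi})p(U_{gi})^T$ thus has mean
\[
G_h=\int K(u)p(u)p(u)^Tf(x+hu)\,du\longrightarrow G=f(x)\diag(1,c_K),
\]
and its entries have variance $O(1/(Nh))$. Hence $\hat G_i$ tends in probability to the invertible matrix $G$. For small $h$, define the coefficients of the population local line by
\[
\theta_h=G_h^{-1}\int K(u)p(u)\,\eta^2(x+hu)f(x+hu)\,du .
\]
Expand $\eta^2(x+hu)$ to second order. The linear part is reproduced exactly, and $\int u^2K(u)p(u)\,du=(c_K,0)^T$, so
\begin{equation}\label{theta}
\theta_h=\begin{pmatrix}\eta^2(x)\\ h(\eta^2)'(x)\end{pmatrix}+\frac{h^2}2(\eta^2)''(x)\begin{pmatrix}c_K\\0\end{pmatrix}+o(h^2).
\end{equation}
Let $a_h$ be the first coordinate of $\theta_h$, and put
\[
R_{gi}=Z_{gi}-p(U_{gi})^T\theta_h,\qquad \xi_{gi}=K(U_{gi})p(U_{gi})R_{gi},\qquad T_i=\frac1{\sqrt{Nh}}\sum_{g=1}^N\xi_{gi}.
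\]
The definition of $\theta_h$ says that $\E\xi_{gi}=0$. Whenever $\hat G_i$ is invertible, (\ref{est}) gives
\begin{equation}\label{exact}
\sqrt{Nh}\,\{\hat\eta_i^2(x)-a_h\}=(1,0)\,\hat G_i^{-1}T_i .
\end{equation}

\emph{Step 3: the limit.} Uniformly for $|u|\le L$, both $\eta^2(x+hu)$ and $p(u)^T\theta_h$ tend to $\eta^2(x)$. By Step~1, $\E[R_{gi}^2\mid U_{gi}=u]\to v(x)$ and $\E[R_{gi}^4\mid U_{gi}=u]=O(1)$, again uniformly. Integrating against the density of $U_{gi}$,
\[
h^{-1}\E\,\xi_{gi}\xi_{gi}^T\longrightarrow\Gamma=f(x)v(x)\int K^2(u)p(u)p(u)^T\,du,
\qquad \E\|\xi_{gi}\|^4=O(h).
\]
For $i\ne j$, the product $\|\xi_{gi}\|\,\|\xi_{gj}\|$ vanishes outside the event $\{|U_{gi}|\le L,\ |U_{gj}|\le L\}$, which has probability $O(h^2)$. H\"older's inequality with exponents $4,4,2$ gives
\begin{equation}\label{cross}
\E\bigl[\|\xi_{gi}\|\,\|\xi_{gj}\|\bigr]=O(h^{1/4}\cdot h^{1/4}\cdot h)=o(h).
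\end{equation}
Let $\zeta_{Ng}$ be the vector obtained by stacking $(Nh)^{-1/2}\xi_{gi}$, $i=1,\dots,I$. These vectors are centered and i.i.d.\ in $g$, and
\[
\sum_g\var(\zeta_{Ng})\to\diag(\Gamma,\dots,\Gamma),\qquad \sum_g\E\|\zeta_{Ng}\|^4=O\Bigl(\frac1{Nh}\Bigr)\to0 .
\]
By Lyapunov's theorem, $T_1,\dots,T_I$ converge jointly to independent $N(\mathbf 0,\Gamma)$ vectors. By (\ref{exact}) and Slutsky's lemma,
\[
\sqrt{Nh}\,(\hat{\boldsymbol\eta}-a_h\mathbf 1)\tod N(\mathbf 0,\kappa\mathbf I),\qquad \kappa=\frac{\Gamma_{11}}{f^2(x)}=\frac{d_Kv(x)}{f(x)}.
\]
Finally, $NhV_1=\kappa>0$ and $NhV_2=O(h)$. Hence $Nh\boldsymbol\Sigma\to\kappa\mathbf I$, and the theorem follows.
\end{proof}

\begin{remark}
Although only the order of $V_2$ matters, its value can also be read from (\ref{hoeff}). When $\rho=0$, $Z_i-e_i^2$ is a combination of the uncorrelated products $e_ke_l$, $k<l$. The coefficient is $-2/m$ if $i\in\{k,l\}$ and $\binom m2^{-1}$ otherwise. For $i\ne j$, one pair contains both $i$ and $j$, $2(m-1)$ pairs contain exactly one of them, and $\binom{m-1}2$ contain neither. These three classes give the three terms of $NV_2=\cov(Z_i,Z_j\mid X_i=X_j=x)$.
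\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
We first extend (\ref{mom}) to all $\rho$. For $\rho\ge0$, represent the errors as $\varepsilon_j=\sqrt\rho\,W+\sqrt{1-\rho}\,\delta_j$, where $W,\delta_1,\dots,\delta_I$ are i.i.d.\ standard normal and independent of the intensities. Given $X_i=t$, $W$ and $\delta_i$, the $D_j$ are i.i.d.\ with
\[
\mu=\sigma(t)\varepsilon_i-\sqrt\rho\,\sigma_1W,\qquad
\omega=\sigma_2(\rho W^2+1-\rho)-\rho\sigma_1^2W^2=\lambda+\rho\tau^2(W^2-1).
\]
The pair $(\mu,W)$ is centered normal, with $\E\mu^2=\eta^2(t)$ and $\cov(\mu,W)=\sqrt\rho\,\{\sigma(t)-\sigma_1\}$. Any centered normal pair $(A,B)$ satisfies $\cov(A^2,B^2)=2\cov(A,B)^2$. Therefore
\begin{gather*}
\var(\mu^2)=2\{\eta^2(t)\}^2,\qquad \E\omega^2=\lambda^2+2\rho^2\tau^4,\\
\E[\mu^2\omega]=\lambda\eta^2(t)+2\rho^2\tau^2\{\sigma(t)-\sigma_1\}^2 .
\end{gather*}
By Lemma~\ref{L1}, $\E[Z_i\mid X_i=t]=\E\mu^2=\eta^2(t)$ and
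\[
\var[Z_i\mid X_i=t]=\var(\mu^2)+\frac{4\E[\mu^2\omega]}m+\frac{2\E\omega^2}{m(m-1)}=v(t).
\]
Moments of a centered normal vector are polynomials in its covariances, so both sides of each identity in (\ref{mom}) are polynomials in $\rho$. They agree on $[0,1)$, and hence for every admissible $\rho$. Since $\lambda>0$,
\[
v(x)-2\Delta(x)=2\Bigl\{\eta^2(x)+\frac\lambda m\Bigr\}^2+\frac{2\lambda^2}{m^2(m-1)}>0,
\]
and in particular $v(x)>0$.

The fourth-moment bound in Step~1 holds for every $\rho$. Steps 2 and 3, up to the convergence of $(T_1,\dots,T_I)$, use the error distribution only through that bound and (\ref{mom}), so they apply unchanged. Thus, with probability tending to one,
\[
\sqrt{Nh}\,\{\hat\eta_A^2(x)-a_h\}=(1,0)\Bigl(\sum_{i=1}^I\hat G_i\Bigr)^{-1}\sum_{i=1}^IT_i,
\]
and the right-hand side converges in distribution to $N\bigl(0,\,d_Kv(x)/\{If(x)\}\bigr)$.
\end{proof}

\section*{References}
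\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item \textsc{Bhattacharya, D.} (2005). Asymptotic inference from multi-stage samples. \emph{J. Econometrics} \textbf{126} 145--171.
\item \textsc{Carroll, R. J.} and \textsc{Wang, Y.} (2008). Nonparametric variance estimation in the analysis of microarray data: A measurement error approach. \emph{Biometrika} \textbf{95} 437--449.
\item \textsc{Fan, J., Feng, Y.} and \textsc{Niu, Y. S.} (2010). Nonparametric estimation of genewise variance for microarray data. \emph{Ann. Statist.} \textbf{38} 2723--2750. arXiv:1011.2366.
\item \textsc{Fan, J.} and \textsc{Gijbels, I.} (1996). \emph{Local Polynomial Modelling and Its Applications}. Chapman and Hall, London.
\item \textsc{Grubbs, F. E.} (1948). On estimating precision of measuring instruments and product variability. \emph{J. Amer. Statist. Assoc.} \textbf{43} 243--264.
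\item \textsc{Hartley, H. O., Rao, J. N. K.} and \textsc{Kiefer, G.} (1969). Variance estimation with one unit per stratum. \emph{J. Amer. Statist. Assoc.} \textbf{64} 841--851.
\item \textsc{Hoeffding, W.} (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} \textbf{19} 293--325.
\item \textsc{Lin, X.} and \textsc{Carroll, R. J.} (2000). Nonparametric function estimation for clustered data when the predictor is measured without/with error. \emph{J. Amer. Statist. Assoc.} \textbf{95} 520--534.
\item \textsc{Neyman, J.} and \textsc{Scott, E. L.} (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} \textbf{16} 1--32.
\item \textsc{Rao, C. R.} (1970). Estimation of heteroscedastic variances in linear models. \emph{J. Amer. Statist. Assoc.} \textbf{65} 161--172.
\item \textsc{Saidi, T. L.} and \textsc{Kuchibhotla, A.} (2026). Locally linear generalized single index regression. arXiv:2611.22011.
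\item \textsc{Shimizu, Y.} (2024). Nonparametric regression under cluster sampling. arXiv:2403.04766.
\item \textsc{van der Vaart, A. W.} (1998). \emph{Asymptotic Statistics}. Cambridge Univ. Press, Cambridge.
\item \textsc{White, H.} (1980). Using least squares to approximate unknown regression functions. \emph{Internat. Econom. Rev.} \textbf{21} 149--170.
\end{list}

\end{document}
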